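\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\Pee}{\mathbb P}
\newcommand{\Qu}{\mathbb Q}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Serve}{\mathsf{Serve}}
\newcommand{\Anchor}{\mathsf{Anchor}}
\newcommand{\Bridge}{\mathsf{Bridge}}
\newcommand{\Finish}{\mathsf{Finish}}
\DeclareMathOperator{\Var}{Var}

\title{Biased Maker-Breaker games on random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $(1:b)$ Maker-Breaker game on a graph, Breaker claims $b$ edges per round and Maker claims one. For $b=1$, Beveridge, Dudek, Frieze, M\"uller and Stojakovi\'c found the radius at which Maker starts to win the connectivity, perfect matching and Hamilton cycle games on the random geometric graph in the unit square. They asked what happens for larger $b$. We answer this for all three games, in every dimension $d\ge2$ and for every $\ell_p$ norm. For fixed $b\ge2$ we determine the critical value of $nr^d$ up to an additive $o(1)$, and show that it is governed by an explicit condition on the degree sequence. For example, in the Euclidean unit square Maker starts to win the $(1:2)$ Hamilton cycle game at
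$\pi nr^2=2\ln n-\ln\ln n+\ln(7200/\pi)+o(1)$.
We also determine the critical radius asymptotically for every bias $2\le b=o(n/\ln n)$.
\end{abstract}

\section{Introduction}

Let $G$ be a graph and $b$ a positive integer. In each round of a \emph{$(1:b)$ Maker-Breaker game} on $G$, Breaker claims $b$ free edges and then Maker claims one. In the connectivity, perfect matching and Hamilton cycle games, Maker wins if his edges eventually contain a spanning tree, a perfect matching or a Hamilton cycle, respectively. For the perfect matching game we always assume that the number of vertices is even.

Biased games were introduced by Chv\'atal and Erd\H os~\cite{CE}. On $K_n$, the largest bias that Maker can overcome is $(1+o(1))n/\ln n$. Gebauer and Szab\'o~\cite{GS} proved this for connectivity and Krivelevich~\cite{Kri} for Hamilton cycles; see Brustle et al.~\cite{Bru} for a sharper error term. Games on the Erd\H os-R\'enyi graph $G(n,p)$ go back to~\cite{SS}, and hitting time results are known for $b=1$~\cite{SS,BFHK}. Ferber, Glebov, Krivelevich and Naor~\cite{FGKN} found the threshold bias on $G(n,p)$ asymptotically when $np/\ln n\to\infty$, and up to a constant factor in the range where it is bounded.

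Our board is the random geometric graph. Fix $d\ge2$ and an $\ell_p$ norm $\|\cdot\|$ with $1\le p\le\infty$. Let $X_1,\dots,X_n$ be independent uniform points of $[0,1]^d$. The graph $G(n,r)$ joins two of them when their distance is at most $r$; see~\cite{Pen} for background. We write $\kappa$ and $\kappa'$ for the volumes of the unit $\ell_p$ balls in dimensions $d$ and $d-1$. The \emph{hitting radius} $\rho_n(\mathcal P)$ of an increasing property $\mathcal P$ is the least $r$ for which $G(n,r)$ has $\mathcal P$. An event holds \emph{whp} if its probability tends to one.

Beveridge, Dudek, Frieze, M\"uller and Stojakovi\'c~\cite{BDFMS} treated $b=1$ in the Euclidean unit square. They proved that whp Maker wins the connectivity game once the minimum degree is two, and the Hamilton cycle game once it is four. For perfect matchings he needs minimum degree two and three vertices adjacent to every edge. They ended by asking about biased games, and about other dimensions and norms. We know of no later work on these questions, although the related problem of local resilience is studied in~\cite{ELW}.

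For $b\ge2$, Breaker can attack many vertices at once, so the minimum degree is no longer the right parameter. To describe what replaces it, put
\[
\theta:=1-\frac1b,\qquad\lambda:=\frac1\theta,\qquad D_0:=1,\qquad D_{L+1}:=\lceil\lambda D_L\rceil,\qquad K_b:=\lim_{L\to\infty}\theta^LD_L .
\]
This sequence is known from the Josephus problem~\cite{OW}. We have $K_2=1$ and $K_3=1.62227\ldots$. Throughout, $h:=1$ for the connectivity and perfect matching games, and $h:=2$ for the Hamilton cycle game. Let $Z_i$ be the number of vertices of degree at most $i$, and let $\Dcal_{b,h}$ be the property
\[
Z_{L+h}+Z_{L+h+1}+\dots+Z_{L+h+hb-1}<D_L\quad\text{for all integers }L\ge0 .
\]
For $b=1$, reading $D_L=\infty$ for $L\ge1$, this says that the minimum degree is at least $2h$, as in~\cite{BDFMS}. Finally, let
\[
\gamma:=\frac{b\sqrt{b-1}\;\lambda^h(\lambda^{hb}-1)}{\sqrt{2\pi}\,K_b},\qquad
\omega:=\sqrt{\frac d2}\binom d2\Big(\frac{d\kappa}{2\kappa'}\Big)^{d-2}\Big(\frac{2^{d-1}b}{d\kappa}\Big)^{1-2/d}.
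\]

\begin{theorem}\label{thm:fixed}
Fix $b\ge2$ and one of the three games. Let $\rho$ be either $\rho_n(\text{Maker wins the $(1:b)$ game})$ or $\rho_n(\Dcal_{b,h})$. Then whp
\[
\kappa n\rho^d=2^{d-2}b\left(\frac2d\ln n-\Big(d-\frac52+\frac2d\Big)\ln\ln n+\ln(\omega\gamma)+o(1)\right).
\]
\end{theorem}

Thus the two values of $n\rho^d$ differ by $o(1)$. We do not claim that they are exactly equal. Since $\omega=1$ when $d=2$, in the setting of~\cite{BDFMS} we obtain the following.

\begin{corollary}\label{cor:plane}
Fix $b\ge2$ and one of the three games, and write $x_n:=\pi nr_n^2-b\ln n+\frac b2\ln\ln n$. In the Euclidean unit square,
\[
\lim_{n\to\infty}\Pee\big(\text{Maker wins the $(1:b)$ game on }G(n,r_n)\big)=
\begin{cases}1&\text{if }\liminf x_n>b\ln\gamma,\\0&\text{if }\limsup x_n<b\ln\gamma.\end{cases}
\]
\end{corollary}

For $b=2$ the jump is at $\ln(72/\pi)$ for connectivity and perfect matchings, and at $\ln(7200/\pi)$ for Hamilton cycles. For $b=1$ there is no jump: the limiting probability rises continuously across a window of constant width~\cite{BDFMS}.

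Our second theorem allows the bias to grow. It covers the whole range in which the critical radius tends to zero.

\begin{theorem}\label{thm:all}
Let $2\le b=b(n)=o(n/\ln n)$. For each of the three games, whp
\[
\kappa n\,\rho_n(\text{Maker wins the $(1:b)$ game})^d=(1+o(1))\,b\,\max\Big\{\frac{2^{d-1}}d\ln(nb^{d-1}),\ 2^d\ln b\Big\}.
\]
\end{theorem}

In the plane the right-hand side is asymptotic to $b\max\{\ln(nb),4\ln b\}$. In general the two terms cross at $b=n^{1/(d+1)}$, beyond which Breaker does best to attack a corner of the cube.

\subsection{Overview}

Section~\ref{sec:prelim} collects basic tools. In Section~\ref{sec:structure} we partition $G(n,r)$ into large cliques, count the vertices of low degree, and show that these vertices are rarely close to one another. The partition refines the method of good and bad cells used in~\cite{BBKMW,BDFMS}.

Section~\ref{sec:aux} solves a version of the box game of~\cite{CE} in which Maker needs several moves in each box. The case of one move per box was solved by Hamidoune and Las Vergnas~\cite{HLV}. The priority rule that Maker uses is a form of the danger rule of~\cite{GS}.

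Section~\ref{sec:strategy} is the main part of the proof. At our precision Maker cannot spare a fixed fraction of his moves for building a global structure, and he cannot give up even one edge at each critical vertex. We therefore let a single box game schedule all his work, with each of Breaker's edges charged to at most one box. Inside a clique he uses random expanders and P\'osa rotations~\cite{Posa}, as in~\cite{Kri}. A small expanding core, rotations restricted to it, and separate treatment of heavily attacked vertices all appear in the strategy of~\cite{Bru} for $K_n$. Section~\ref{sec:proofs} deduces the theorems.

\section{Preliminaries}\label{sec:prelim}

Extra edges never harm the player who owns them, and adding edges to the board never harms Maker. So we may let either player skip moves, and being a win for Maker is an increasing property.

From now on $b\ge2$ and $\mu:=\kappa nr^d$. We write $z^+:=\max\{z,0\}$. The definition of $D_L$ gives
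\begin{equation}\label{eq:D}
\theta(D_{L+1}-1)<D_L\le\theta D_{L+1},\qquad D_L\ge L+1,\qquad\lambda^L\le D_L\le b\lambda^L .
\end{equation}
The last bound follows from $D_{L+1}+b-1\le\lambda(D_L+b-1)$. In particular $K_b$ exists. For a set $S$ of vertices put
\[
\Psi_L(S):=\sum_{v\in S}\min\{hb,\ (L+hb+h-\deg v)^+\}.
\]
For the whole vertex set $V$, this is the sum in the definition of $\Dcal_{b,h}$.

\subsection{Probabilistic preliminaries}

We use three standard facts. Let $Y$ be binomial with mean $\nu$.
\begin{itemize}
\item \emph{Chernoff's bound}~\cite[Lemma 1.1]{Pen}. Put $H(x):=x\ln x-x+1$. Then $e^{-\nu H(k/\nu)}$ bounds $\Pee(Y\ge k)$ for $k\ge\nu$, and bounds $\Pee(Y\le k)$ for $k\le\nu$.
\item \emph{The local limit theorem.} If $\nu\to\infty$ and the success probability tends to zero, then $\max_l\Pee(Y=l)\sim(2\pi\nu)^{-1/2}$. The same asymptotic holds for $\Pee(Y=l)$ when $l=\nu+o(\sqrt\nu)$.
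\item \emph{The Efron-Stein inequality}~\cite[Theorem 3.1]{BLM}. If $Z$ and $Z^{(1)},\dots,Z^{(n)}$ are bounded functions of $X_1,\dots,X_n$, and $Z^{(k)}$ does not depend on $X_k$, then $\Var Z\le\sum_k\Ee(Z-Z^{(k)})^2$.
\end{itemize}

\subsection{Geometric preliminaries}

Let $r<1/10$. For $x\in[0,1]^d$, let $B_x$ be the part of the ball $B(x,r)$ inside the cube, and let $|B_x|$ be its volume. Let $j(x)$ be the number of facets of the cube within distance $3r$ of $x$. Let $y(x)$ be the sum of the distances from $x$ to these facets, divided by $r$.

\begin{lemma}\label{lem:geom}
There are constants $c,C>0$ such that the following hold, with $j=j(x)$ and $y=y(x)$.
\begin{enumerate}
\item[(i)] $n|B_x|=\mu(2^{-j}+\varphi)$, where $cy\le\varphi\le Cy$, and $\varphi\sim2^{1-j}(\kappa'/\kappa)y$ as $y\to0$.
\item[(ii)] If $x'\in[0,1]^d$ and $\|x'-x\|=\zeta r\le2r$, then
\[
|B_{x'}\setminus B_x|\ge(c\zeta-Cy)r^d,\qquad|B_x\setminus B_{x'}|\le|B_{x'}\setminus B_x|+Cyr^d .
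\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the nearby facets are those on which one of the first $j$ coordinates vanishes. Then $r^{-d}|B_x|$ is the volume of $\{z:\|z\|\le1,\ z_k\ge-x_k/r\text{ for }k\le j\}$. This volume is nondecreasing in each $x_k/r\in[0,3]$. Up to an error $o(y)$, the set consists of a $2^{-j}$ fraction of the unit ball and $j$ slabs, of thicknesses $x_k/r$ and base $2^{1-j}\kappa'$. This proves (i).

The second inequality in (ii) follows from (i) and $|B_{x'}|\ge2^{-j}\kappa r^d$. For the first, setting $x_1,\dots,x_j$ to zero changes $\zeta$ by at most $y$ and changes $B_x$ by a set of volume $O(yr^d)$. So assume that these coordinates are zero. Choose a closed orthant $O$ that contains $x'-x$ and is positive in the first $j$ coordinates. The set $B(x',r)\cap(x'+O)$ lies in the cube and has volume $2^{-d}\kappa r^d$. Now $x'+O$ lies in $x+O$ and avoids a slab of width $\zeta r/d$ along one of its walls. Hence $B(x,r)$ meets $x'+O$ in volume at most $(2^{-d}\kappa-c\zeta)r^d$.
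\end{proof}

\section{The structure of $G(n,r)$ near the threshold}\label{sec:structure}

\subsection{The Tiling Lemma}

A graph $G$ is \emph{$(m,\Delta)$-tiled} if its vertex set is partitioned into cliques $V_i$, called \emph{tiles}, which are indexed by the vertices of a connected graph $\Gamma$ and satisfy:
\begin{enumerate}
\item[\bf(til-1)] $m\le|V_i|\le\Delta m$ for all $i$, and $\Gamma$ has maximum degree at most $\Delta$;
\item[\bf(til-2)] if $ij\in E(\Gamma)$, then $V_i\cup V_j$ is a clique;
\item[\bf(til-3)] if $G$ has an edge between $V_i$ and $V_j$, then $i$ and $j$ are at distance at most $\Delta$ in $\Gamma$.
\end{enumerate}
Distance and adjacency between tiles always refer to $\Gamma$.

\begin{lemma}[Tiling Lemma]\label{lem:tiling}
There is a constant $\Delta$ such that if $r\to0$ and $\mu\ge\frac32\cdot\frac{2^{d-1}}d\ln n$, then whp $G(n,r)$ is $(m,\Delta)$-tiled, for a deterministic $m=\Theta(\mu)$.
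\end{lemma}

\begin{proof}
Fix a small $\eta>0$ and divide the cube into cells of side $z:=1/\lceil1/(\eta r)\rceil$, indexed by integer coordinates. Two cells are \emph{linked} if their union has diameter at most $r$. In the infinite grid, consider the cells that are linked to a given cell and differ from it in every coordinate. According to the signs of the differences, they form $2^d$ \emph{fans}, each of the same size $M$. For small enough $\eta$, cells that touch are linked and $nMz^d\ge0.9\cdot2^{-d}\mu$. Fix an integer $T$ that exceeds $2^dM$ and $3r/z$ for all large $n$.

The \emph{block} of a cell $c$ consists of the cells of the cube that differ from $c$ by at most $3T$ in each coordinate. It has \emph{type} $j$ if it is truncated by $j$ facets. There are $O(n^{1-j/d})$ blocks of type $j$.

Call a cell \emph{good} if it contains at least $\delta\mu$ points, and \emph{bad} otherwise. If the constant $\delta>0$ is small enough, Chernoff's bound shows that $2^{d-j}M$ given cells are all bad with probability at most
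\[
\exp(-0.8\cdot2^{-j}\mu)\le n^{-1.2\cdot2^{d-j-1}/d}.
\]
Since $2^{d-j-1}\ge d-j$, a union bound shows that whp
\begin{equation}\label{eq:block}
\text{every block of type $j$ contains fewer than $2^{d-j}M$ bad cells}\qquad(0\le j\le d).
\end{equation}
Also, whp no cell contains more than $8\mu$ points. We assume both events.

We claim that if two good cells $c,c'$ differ by at most $T$ in each coordinate, then a chain of linked good cells joins them inside the block of $c$. A \emph{layer} of this block is obtained by fixing one coordinate, and it is \emph{clean} if all its cells are good. By~\eqref{eq:block}, any $T$ consecutive layers include a clean one. Layers in different directions meet and $d\ge2$, so all clean layers lie in one component of the graph of linked good cells in the block. It suffices to show that the component $\mathcal C$ of $c'$ meets a clean layer, since this also applies with $c'=c$.

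Suppose first that a cell of $\mathcal C$ differs from $c'$ by at least $T$ in some coordinate. Then $\mathcal C$ meets a clean layer or has two linked cells on opposite sides of one. In the second case each of these cells is linked to its projection onto the layer, so $\mathcal C$ again meets the layer.

Otherwise, every cell of the cube that is linked to a cell of $\mathcal C$ lies in the block, and so is in $\mathcal C$ or is bad. Suppose the block has type $j\ge1$, say with truncation from below in coordinates $1,\dots,j$. Take a cell of $\mathcal C$ with largest first coordinate. Its $2^{d-j}$ fans that are positive in these coordinates lie in the cube and avoid $\mathcal C$. If $j=0$, take instead the $2^{d-1}$ outward fans at each of the two extremes of $\mathcal C$ in the first coordinate. Either way we contradict~\eqref{eq:block}. This proves the claim.

A cell $c$ whose block has type $j$ has at least $2^{d-j}$ fans inside that block. By~\eqref{eq:block} it is linked to a good cell $\hat c$, and we take $\hat c=c$ when $c$ is good. Put $m:=\lfloor\delta\mu/(2T+1)^d\rfloor$. The tile of a bad cell $c$ consists of its own points and $m$ points taken from $\hat c$. The tile of a good cell consists of its remaining points, of which there are at least $m$. In $\Gamma$, join linked good cells, and join each bad cell $c$ to $\hat c$.

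Then (til-1) and (til-2) hold for a large constant $\Delta$. If two cells $c_1,c_2$ touch, or an edge joins their tiles, then $\hat c_1$ and $\hat c_2$ differ by at most $3r/z\le T$ in each coordinate. The claim now shows that $\Gamma$ is connected and that (til-3) holds.
\end{proof}

\subsection{The vertices of low degree}

For the rest of this section, $b\ge2$ and $\xi\in\mathbb R$ are fixed and
\begin{equation}\label{eq:mu}
\mu=2^{d-2}b\left(\frac2d\ln n-\Big(d-\frac52+\frac2d\Big)\ln\ln n+\xi\right).
\end{equation}
Let
\[
I:=\Ee\sum_v\theta^{\deg v}=n\int_{[0,1]^d}(1-|B_x|/b)^{n-1}\,dx,
\]
and let $\Qu$ be the probability measure with density $n\theta^{\deg X_1}/I$ with respect to $\Pee$. Under $\Qu$, the density of $X_1$ is proportional to the integrand above. Given $X_1=x$, the other points are independent, with density $c_x\theta$ on $B_x$ and $c_x$ elsewhere. Here $c_x:=(1-|B_x|/b)^{-1}=1+O(\mu/n)$.

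\begin{lemma}\label{lem:tilt}
We have $I\sim\omega e^{-\xi}\sqrt{(2/d)\ln n}$ and $\Qu(j(X_1)=d-2)\to1$. There is a constant $c>0$ such that $\Qu(y(X_1)\ge\zeta)=O(e^{-c\zeta\mu})$ uniformly in $\zeta>0$.
\end{lemma}

\begin{proof}
The integrand is $(1+o(1))e^{-n|B_x|/b}$, uniformly in $x$. Let $I_j$ be the contribution to $I$ from the points with $j(x)=j$. There are $2^j\binom dj$ choices of the nearby facets. Integrating over the distances to them and using Lemma~\ref{lem:geom}(i), we get
\[
I_j\sim\binom djne^{-2^{-j}\mu/b}\Big(\frac{2^jb\kappa r}{\kappa'\mu}\Big)^j .
\]
Substitute $r=(\mu/\kappa n)^{1/d}$ and~\eqref{eq:mu}. The exponent of $n$ is $(d-j-2^{d-j-1})/d$, which is negative unless $j\in\{d-2,d-1\}$. Moreover $I_{d-1}=\Theta((\ln n)^{1/4-(d-1)/2})=o(1)$, while $I_{d-2}\sim\omega e^{-\xi}\sqrt{(2/d)\ln n}$. Finally, the lower bound on $\varphi$ in Lemma~\ref{lem:geom}(i) shows that the points with $y(x)\ge\zeta$ contribute $O(e^{-c\zeta\mu}I_j)$ to $I_j$, for a small enough $c$.
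\end{proof}

\begin{lemma}\label{lem:degrees}
In probability, $\sup_{L\ge0}\Psi_L(V)/D_L\to\omega\gamma e^{-\xi}$.
\end{lemma}

\begin{proof}
Put $\nu:=2^{2-d}\theta\mu\sim(b-1)(2/d)\ln n$. Under $\Qu$ and given $X_1$, the degree of $X_1$ is binomial with mean $\Theta(\mu)$. By Lemmas~\ref{lem:geom} and~\ref{lem:tilt}, this mean is $\nu+O(\mu^{1/4})$ with $\Qu$-probability $1-o(1)$. The local limit theorem gives $\Qu(\deg X_1=l)\le(1+o(1))(2\pi\nu)^{-1/2}$ uniformly in $l$, with asymptotic equality for $l=\nu+O(1)$. Hence, uniformly in $i$,
\begin{equation}\label{eq:mean}
\theta^i\,\Ee Z_i=I\sum_{k\ge0}\theta^k\,\Qu(\deg X_1=i-k)\le\beta+o(1),\qquad\beta:=\frac{b\,\omega e^{-\xi}}{\sqrt{2\pi(b-1)}},
\end{equation}
again with asymptotic equality for $i=\nu+O(1)$.

Deleting $X_k$ changes $Z_i$ by at most the number $Y_k$ of vertices in $B(X_k,r)$ of degree at most $i+1$. The vertices in this ball are covered by $O(1)$ cliques, so $Y_k=O(i+2)$. Also $\sum_kY_k\le(i+2)Z_{i+1}$. The Efron-Stein inequality and~\eqref{eq:mean} therefore give
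\[
\Var(\theta^iZ_i)=O\big((i+2)^2\theta^{2i}\,\Ee Z_{i+1}\big)=O\big((i+2)^2\theta^i\big).
\]
With $m$ as in Lemma~\ref{lem:tiling}, whp $Z_i=0$ for all $i<m-1$. The sum of the variances over $i\ge m-1$ tends to zero. So by Chebyshev's inequality, whp $Z_i\le(\beta+o(1))\lambda^i$ for all $i$, with asymptotic equality for $i=\nu+O(1)$.

Thus whp $\Psi_L(V)=0$ for $L<m-h-hb$. For all larger $L$ we have $D_L\sim K_b\lambda^L$ and
\[
\Psi_L(V)\le(\beta+o(1))(b-1)\lambda^{L+h}(\lambda^{hb}-1)=(\omega\gamma e^{-\xi}+o(1))D_L,
\]
with asymptotic equality at $L=\lfloor\nu\rfloor$.
\end{proof}

\subsection{The Cluster Lemma}

A \emph{$q$-system} in a graph is a possibly empty family of ordered vertex sets $(v_0,v_1,\dots)$, called \emph{clusters}, which have at most $q$ vertices each and have pairwise disjoint closed neighbourhoods. The vertex $v_k$ has \emph{rank} $k$. Vertices of rank zero are \emph{leaders}, and vertices in no cluster are \emph{ordinary}. The set $V^*$ of leaders is independent. For $g>0$ we define the weight of the remaining vertices by
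\[
W(g):=\sum_{k\ge1}\ \sum_{v\text{ of rank }k}\theta^{\deg v-7bk}+\sum_{v\text{ ordinary}}\theta^{\deg v-g}.
\]

\begin{lemma}[Cluster Lemma]\label{lem:cluster}
Let $q:=\lceil\mu^{3/4}\rceil$ and $0<g=O(q)$. Then $G(n,r)$ has a $q$-system for which $W(g)\to0$ in probability.
\end{lemma}

\begin{proof}
A \emph{rival} of $v$ is a vertex $w\ne v$ with $\|w-v\|\le2r$ and $\deg w\le\deg v$. Let $U$ be the set of vertices that have fewer than $q$ rivals and are adjacent to all of them. Two vertices of $U$ at distance at most $2r$ are adjacent, because one is a rival of the other. So the components induced by $U$ are cliques with disjoint closed neighbourhoods. Order each by nondecreasing degree. A vertex of rank $k$ then has at least $k$ rivals, so we obtain a $q$-system.

We first show that there is a constant $c>0$ such that, for $0<\zeta\le1$,
\begin{equation}\label{eq:rival}
\Qu(X_1\text{ has a rival at distance at least }\zeta r)=O(\mu e^{-c\zeta\mu}).
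\end{equation}
By Lemma~\ref{lem:tilt} we may condition on $X_1=x$ with $y(x)\le c_1\zeta$, for a small constant $c_1$. Condition also on $X_2=x'$, where $\zeta r\le\|x'-x\|\le2r$. Put $a_1:=|B_{x'}\setminus B_x|$, $a_2:=|B_x\setminus B_{x'}|$ and $\tau:=\sqrt\theta$. Lemma~\ref{lem:geom}(ii) gives $a_1-\tau a_2=\Omega(\zeta r^d)$. The conditional probability that $X_2$ is a rival of $X_1$ is at most the conditional mean of $\tau^{\deg X_2-\deg X_1}$, which equals
\[
\big(1-c_x(1-\tau)(a_1-\tau a_2)\big)^{n-2}=e^{-\Omega(\zeta\mu)}.
\]
The expected number of points within $2r$ of $x$ is $O(\mu)$, so~\eqref{eq:rival} follows.

For $1\le k\le q$ put $\zeta_k:=k\mu^{-0.9}\le1$. Let $E_k$ be the event that $X_1$ has at least $k$ rivals, or has a rival at distance at least $\zeta_kr$. The $\Qu$-probability that at least $k$ other points lie within $\zeta_kr$ of $X_1$ is at most $(2e\mu\zeta_k^d/k)^k$. Since $d\ge2$,
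\[
\Qu(E_k)\le O\big(\mu e^{-ck\mu^{0.1}}\big)+(2ek\mu^{-0.8})^k .
\]
If $X_1$ has rank $k\ge1$ then $E_k$ holds, and if $X_1$ is ordinary then $E_q$ holds. As $q\mu^{-0.8}\to0$ and $I=O(\sqrt\mu)$, we obtain
\[
\Ee W(g)\le I\sum_{k=1}^qe^{O(k)}\Qu(E_k)=O(\mu^{1/2}\mu^{-0.8})=o(1).\qedhere
\]
\end{proof}

\section{Two auxiliary games}\label{sec:aux}

\subsection{A box game with demands}

There are finitely many boxes. Each has an integer \emph{tolerance} $s$ and an integer \emph{demand} $u\ge0$. It is \emph{open} if $u>0$ and \emph{closed} otherwise. Some boxes may initially be \emph{asleep}, and Breaker may wake them at no cost at any point of his turn.

In each round Breaker makes up to $b$ \emph{charges}, each of which lowers the tolerance of an awake open box by one. Maker may then \emph{call} one awake open box, which lowers its demand by one. An open box \emph{overflows} if its tolerance is negative. For a box we define
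\[
\ell:=s-bu\quad\text{(its \emph{level})},\qquad\psi_L:=\min\{bu,(L-\ell)^+\}.
\]
A charge raises $\psi_L$ by at most one. A call raises $\ell$ by $b$ and replaces $\psi_L$ by $(\psi_L-b)^+$.

\begin{lemma}\label{lem:box}
\begin{enumerate}
\item[(i)] If all boxes are awake and $\sum\psi_L\ge D_L$ for some $L\ge0$, then Breaker can force an overflow.
\item[(ii)] Suppose that initially
\[
\sum_{\text{awake}}\psi_L<\Big(1-\sum_{\text{asleep}}\theta^{\ell}\Big)D_L\qquad\text{for all }L\ge0 .
\]
If Maker calls an awake open box of least level whenever there is one, then no box ever overflows.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Breaker maintains the following: after $i$ charges of the current round, $\sum\psi_L\ge D_L+i$ for some $L\ge0$. Let $i<b$ and take the least such $L$. If some box has $L<s\le L+bu$, then charging it raises $\psi_L$ by one, as required.

Otherwise every box with $\psi_L>0$ has $s\le L$ and $\psi_L=bu$. If $L=0$, at most one further charge makes such a box overflow. If $L\ge1$, each such box has $\psi_{L-1}\ge bu-1\ge\theta\psi_L$, and so
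\[
\sum\psi_{L-1}\ge\theta(D_L+i)>D_{L-1}+i-1 .
\]
As the sum is an integer, this contradicts the choice of $L$.

After $b$ charges, Maker's call lowers the sum by at most $b$, so the next round starts with the invariant intact. The total tolerance decreases in every round, so some box eventually overflows.

(ii) Put $D_i:=0$ for $i<0$, and let
\[
\Phi_L:=\sum_{\text{awake}}\psi_L+\sum_{\text{asleep}}D_{L-\ell-1}.
\]
The hypothesis forces $\ell>0$ for each sleeping box, so $D_{L-\ell-1}\le\theta^\ell D_L$ by~\eqref{eq:D}. Hence initially $\Phi_L<D_L$ for all $L\ge0$. Suppose this holds at the start of a round. Then $\Phi_0=0$, so every open box has $\ell\ge0$ and thus $s\ge b$. No box overflows in this round.

Waking a box does not increase $\Phi_L$, because $D_{L-\ell-1}\ge(L-\ell)^+$. So Breaker's turn raises each $\Phi_L$ by at most $b$. If Maker has no box to call, then no charge was made and the inequalities persist. Otherwise he calls a box of level $\ell_0$, say. For $L\ge\ell_0+b$ this lowers $\Phi_L$ by $b$, which restores $\Phi_L<D_L$.

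Now let $0\le L<\ell_0+b$. After the call, every awake open box has $L+1-\ell\le b$, and therefore $\psi_L=(\psi_{L+1}-1)^+\le\theta\psi_{L+1}$. The terms of the sleeping boxes satisfy the same inequality by~\eqref{eq:D}. Downward induction on $L$ gives
\[
\Phi_L\le\theta\Phi_{L+1}\le\theta(D_{L+1}-1)<D_L.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:breaker}
If $S$ is an independent set of a graph and $\Psi_L(S)\ge D_L$ for some $L\ge0$, then in the $(1:b)$ game Breaker can keep Maker's minimum degree below $h$.
\end{corollary}

\begin{proof}
The stars at the vertices of $S$ are edge-disjoint. Treat the star at $v$ as a box of tolerance $\deg v-h$ and demand $h$, with Breaker's edges as charges and Maker's edges as calls. Then $\sum\psi_L=\Psi_L(S)$. An open box that has not overflowed contains a free edge, so Breaker can follow Lemma~\ref{lem:box}(i).
\end{proof}

\subsection{Drawing a sparse graph}

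The second game is played on a set $X$, with parameters $J\ge2$ and $a>0$. In each step an adversary either stops, or names a vertex $v\in X$ and a list of at least $a$ other vertices of $X$. No vertex may be named more than $J$ times. Maker chooses $w$ from the list and \emph{draws} the edge $vw$.

\begin{lemma}\label{lem:sparse}
Maker can ensure that every nonempty $T\subseteq X$ with $|T|\le a^2/(20J^2|X|)$ spans fewer than $2|T|$ drawn edges.
\end{lemma}

\begin{proof}
The game is finite and has perfect information. So it suffices to show that uniformly random choices succeed with positive probability against any fixed strategy of the adversary. If $|T|=k$, then at most $Jk$ steps name a vertex of $T$. Each of them chooses $w\in T$ with conditional probability at most $k/a$. For $k$ in the stated range, some set of size $k$ fails with probability at most
\[
\binom{|X|}k\binom{Jk}{2k}\Big(\frac ka\Big)^{2k}\le\Big(\frac{e^3J^2|X|k}{4a^2}\Big)^k\le3^{-k}.
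\]
These bounds sum to less than one.
\end{proof}

\section{Maker's strategy}\label{sec:strategy}

The following deterministic lemma is an approximate converse of Corollary~\ref{cor:breaker}.

\begin{lemma}\label{lem:maker}
For every $\Delta$ there is a $C$ with the following property. Let $G$ be an $(m,\Delta)$-tiled graph with a $q$-system, where $q\ge0$. Let $b\ge2$ and
\[
C(bq+b^{1/4}m^{3/4})\le g\le m .
\]
Consider one of the three games. If $\Psi_L(V^*)<(1-2W(g))D_L$ for all $L\ge0$, then Maker wins this $(1:b)$ game on $G$.
\end{lemma}

The proof occupies the rest of this section. Implicit constants depend only on $\Delta$, and $C$ is chosen last. Put $t:=\lceil\sqrt{bm}\rceil$. Then
\begin{equation}\label{eq:small}
b(q+1)+t=O(g/C),\qquad t\le\frac{2g^2}{C^2m}.
\end{equation}
Let $\Delta'=O(1)$ bound the number of tiles within distance $\Delta$ of any tile, and put $a:=\lfloor g/(4\Delta')\rfloor$. The maximum degree of $G$ is $O(m)$. Each tile meets at most one cluster, and each vertex has neighbours in at most one cluster.

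An edge is \emph{available} if Breaker has not claimed it. If the strategy asks Maker for an edge that he already owns, he skips the move and proceeds as if he had just claimed it. If the board is exhausted, we let play continue with Breaker passing.

During play, some ordinary vertices will be declared \emph{heavy}, by a rule given in Section~\ref{sec:schedule}. The other ordinary vertices are \emph{light}.

\subsection{The plan}

Maker maintains a growing set $F$ of his own edges, and a set of \emph{discarded} vertices. Both are initially empty. We write $V(F)$ for the set of ends of edges of $F$. He also maintains a \emph{plan}. This is a cycle of $G$ through exactly the vertices that are not discarded. It contains $F$, and each of its other edges either lies inside a tile or joins two adjacent tiles. Plan edges outside $F$ that join different tiles are \emph{bridges}. Plan edges outside $F$ may belong to Breaker.

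For the first plan, walk around a spanning tree of $\Gamma$. Split each tile into one nonempty path for each visit, and concatenate these paths using (til-2). Each tile then meets $O(1)$ bridges.

To \emph{lift} a vertex $x\in V_i\setminus V(F)$, choose a vertex $x'\in V_i\setminus V(F)$ of the plan that is on no bridge. Exchange the positions of $x$ and $x'$ in the plan. Then delete $x$ and join its two neighbours, which both lie in $V_i$. By (til-2) the result is again a cycle of $G$. Lifting preserves $F$ and the number of bridges between any two tiles.

Each tile $V_i$ will at some point receive a \emph{core} $A_i\subseteq V_i\setminus V(F)$ of size at most $a$. Some of Maker's edges inside $V_i$ will be \emph{drawn} using Lemma~\ref{lem:sparse}. A vertex is \emph{fresh} if it is not discarded, not in $V(F)$ and not in a core. A vertex of $V_i$ is \emph{settled} if it is discarded, or has two edges in $F$, or has at least $25$ drawn edges to $A_i$.

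\subsection{The jobs}

Maker's work is divided into four kinds of jobs, which can be interrupted and resumed. We check in Section~\ref{sec:feasible} that all the moves can be made.

\medskip\noindent
$\Serve(v)$, for $v\in V_i$. While $v$ is not settled, Maker claims an available edge $vx_0$ with $x_0$ fresh, and updates the plan as follows. Take a shortest path $i_0,\dots,i_k=i$ in $\Gamma$ with $x_0\in V_{i_0}$, so that $k\le\Delta$. Lift $x_0$, and for $1\le l\le k$ lift a vertex $x_l\ne v$ of $V_{i_l}$. Replace a plan edge $vw\notin F$ by the path $vx_0x_1\dots x_kw$, and add $vx_0$ to $F$. This adds $k$ bridges. The job takes at most two moves.

There is one exception. If $h=1$ and $v$ is a leader, Maker claims just one available edge $vx_0$ with $x_0$ fresh. In the connectivity game he lifts and discards $v$. In the perfect matching game he lifts and discards both $v$ and $x_0$.

\medskip\noindent
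$\Anchor(i)$. Maker first fixes $X\subseteq V_i$ with $|X|=a$. He plays $30a$ steps of the game of Lemma~\ref{lem:sparse} on $X$, with $J=60$ and list size $a/2$, and claims each drawn edge. In each step he names a light vertex $v\in X$ that has been named fewer than $60$ times. The list consists of those $w\in X$ that lie on fewer than $240$ drawn edges and for which $vw$ is available and not yet drawn. He then chooses as $A_i$ a nonempty set of fresh vertices of $X$ on which the drawn edges have minimum degree at least $25$.

Next he settles the remaining vertices $v$ of $V_i$. If $v$ is heavy, he makes a move of $\Serve(v)$. If $v$ is light, he draws and claims a new available edge from $v$ to $A_i$. He chooses these edges by a second run of Lemma~\ref{lem:sparse}, on the set $V_i$, with $J=25$ and list size $|A_i|/2$. The whole job takes at most $30a+27|V_i|$ moves.

Core vertices are settled and not fresh, so they never enter $V(F)$.

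\medskip\noindent
$\Bridge(i)$. While there is a bridge between $V_i$ and some $V_j$, Maker claims an available edge $xy$ with $x\in V_i$ and $y\in V_j$ both fresh. He lifts $x$ and $y$. He then replaces a bridge $vw$ with $v\in V_i$ and $w\in V_j$ by the path $vxyw$, and adds $xy$ to $F$. This removes one bridge.

\medskip\noindent
$\Finish(i)$. A \emph{gap} is a plan edge inside a tile that Maker has not claimed. While $V_i$ contains a gap, Maker claims one edge and changes the plan inside $V_i$ so that the number of gaps decreases.

\subsection{The schedule}\label{sec:schedule}

Let $\Lcal_i$ be the list of the jobs $\Serve(v)$ for all vertices $v$ of all clusters that meet a tile within distance $3\Delta$ of $V_i$. Each cluster is listed in order of rank. This list has $O(q)$ entries.

We create a box for each vertex and each tile, and attach a list of jobs to it:
\begin{itemize}
\item for the vertex $v_k$ of a cluster, the list is $\Serve(v_0),\dots,\Serve(v_k)$;
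\item for an ordinary vertex $v\in V_i$, it is $\Lcal_i$ followed by $\Serve(v)$;
\item for a tile $V_i$, it is $\Lcal_i$, then $\Anchor(j)$ for all $j$ within distance $\Delta$ of $i$, then $\Bridge(i)$, then $\Finish(i)$.
\end{itemize}
When Maker calls a box, he makes one move of the first unfinished job on its list, if there is one. Progress on a job is shared between all lists containing it. The order of the lists has two consequences.

\begin{enumerate}
\item[\bf P1] Until all vertices of a cluster are settled, only the jobs of that cluster can make a vertex of its closed neighbourhood cease to be fresh.

Indeed, other clusters have disjoint closed neighbourhoods. The jobs that follow $\Lcal_i$ on a list affect freshness only within distance $2\Delta$ of $V_i$. Every cluster whose closed neighbourhood reaches that far is included in $\Lcal_i$. In particular, each cluster vertex ends up discarded or with two edges in $F$.

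\item[\bf P2] Once $\Bridge(i)$ is reached, the number of bridges at $V_i$ never increases. Once it is finished, only $\Finish(i)$ changes plan edges that meet $V_i$.

Indeed, all vertices in tiles within distance $\Delta$ of $V_i$ are settled by then, so no later move of $\Serve$ uses a path of $\Gamma$ through $i$. Other jobs can then change a plan edge at $V_i$ only if $V_i$ meets a bridge.
\end{enumerate}
By {\bf P2}, the jobs $\Bridge(i)$ and $\Finish(i)$ take at most $2|V_i|$ and $|V_i|$ moves, and they stay finished. So the list of an ordinary vertex takes at most $u_1=O(q+1)$ moves, and that of a tile at most $u_2=O(m)$ moves. We give the boxes the following parameters. The bounds on the levels use $b\ge2$ and~\eqref{eq:small}.
\[
\begin{array}{l|c|c|c}
\text{box}&\text{tolerance}&\text{demand}&\text{level}\\\hline
\text{leader }v&\deg v-h&h&\deg v-h-hb\\
v\text{ of rank }k\ge1&\deg v-6k&2k+2&\ge\deg v-7bk\\
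\text{ordinary }v&\deg v-\lceil g/2\rceil&u_1&\ge\deg v-g\\
\text{tile}&bu_2+\max_v\deg v&u_2&\max_v\deg v
\end{array}
\]
Each demand is large enough to finish the corresponding list.

Breaker's edges are processed one at a time. Each is \emph{assigned} by the first of the following rules that applies.
\begin{enumerate}
\item If it has an end in a cluster, assign it to the box of such an end of least rank.
\item If it has a heavy end, assign it to the box of one such end.
\item If one of its ends lies in a tile whose box is open, assign it to one such box.
\end{enumerate}
An edge assigned to an open box is a charge to that box. All other edges are ignored. An ordinary vertex becomes heavy, and its box wakes, as soon as $t$ of its edges have been assigned to tile boxes. The boxes of the leaders start awake. The boxes of tiles and of the other cluster vertices start asleep and are woken immediately.

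There are at most $b$ charges per round. For the leaders, $\sum\psi_L=\Psi_L(V^*)$. The other vertex boxes have $\sum\theta^\ell\le W(g)$. The same bound holds for the tile boxes, since every tile contains an ordinary vertex. So Lemma~\ref{lem:box}(ii) applies. Maker calls boxes as that lemma prescribes, and no box ever overflows.

\subsection{The moves can be made}\label{sec:feasible}

Consider a move of Maker, and assume that all earlier moves were possible. Any box with an unfinished job on its list has been open up to this point. We start with two bounds.

\begin{enumerate}
\item[\bf P3] Each tile contains $O(t)$ heavy vertices. It contains $O(t+q)$ vertices that are discarded, in $V(F)$ or on a bridge.

Each tile box receives $O(bm)$ charges, and edges meeting a given tile can be assigned to only $O(1)$ tile boxes. So the tile has $O(bm/t)=O(t)$ heavy vertices. Only heavy vertices and cluster vertices are ever served. Serving one of them creates $O(1)$ bridges, edges of $F$ and discarded vertices, all within distance $\Delta$. Every other edge of $F$ replaces a bridge.

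\item[\bf P4] Let $v\in V_i$ be ordinary, and suppose the box of $V_i$ is open. Apart from those assigned to the box of $v$, Breaker has $O(t)$ edges from $v$ to ordinary vertices and at most $q$ to cluster vertices.

Such an edge to an ordinary vertex was assigned either to a tile box or to a heavy neighbour of $v$. The first happens at most $t$ times, and the second $O(t)$ times by {\bf P3}. Note that no edge is assigned to the box of a light vertex.
\end{enumerate}
By~\eqref{eq:small}, any quantity $O(t+q)$ is an arbitrarily small fraction of $g$ when $C$ is large. In particular, {\bf P3} shows that the required lifts are always possible. We now go through the jobs.

\medskip\noindent
{\bf Serving a cluster vertex.} Every Breaker edge at a leader $v$ is assigned to the box of $v$. So at least $h$ edges at $v$ are available. By {\bf P1} all neighbours of $v$ are fresh, except for one that $v$ may already have used. Hence the move exists.

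Suppose $v$ has rank $k\ge1$. At most $k$ Breaker edges at $v$ are assigned elsewhere, so at least $5k$ edges at $v$ are available. By {\bf P1}, at most $3k+1<5k$ neighbours of $v$ are not fresh.

\medskip\noindent
{\bf Serving a heavy vertex.} If $v\in V_i$ is not settled, then the boxes of $v$ and $V_i$ are both open. By {\bf P4}, at least $g/2-O(t+q)$ edges at $v$ are available. By {\bf P3}, at most $\Delta'a+O(t+q)\le g/4+O(t+q)$ neighbours of $v$ are not fresh. Hence the move exists.

\medskip\noindent
{\bf Anchoring.} The box of $V_i$ is open while $\Anchor(i)$ is unfinished. In the first run, at most $a/2$ vertices have been named $60$ times and $O(t+q)$ are not light. So there is a vertex to name. The drawn graph has maximum degree at most $300$, and at most $a/4$ vertices have degree $240$ or more in it. By {\bf P4}, the list has size at least $3a/4-301-O(t+q)\ge a/2$.

After $30a$ steps, at least $30a-O(t+q)\ge25a$ drawn edges have two fresh ends. Repeatedly deleting vertices of degree less than $25$ from the graph of these edges leaves a suitable set $A_i$. It spans more than $2|A_i|$ drawn edges, so Lemma~\ref{lem:sparse} gives $|A_i|=\Omega(g)$. In the second run the lists therefore have size at least $|A_i|-25-O(t+q)\ge|A_i|/2$.

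Applying Lemma~\ref{lem:sparse} to both runs, we find $\sigma=\Omega(g^2/m)$ such that
\begin{equation}\label{eq:sparse}
\text{every nonempty $T\subseteq V_i$ with $|T|\le\sigma$ spans fewer than $4|T|$ drawn edges.}
\end{equation}

\medskip\noindent
{\bf Replacing a bridge.} By {\bf P3}, each tile has at least $m/2$ fresh light vertices. Take one such $x\in V_i$. By {\bf P4} it has an available edge to a fresh vertex of $V_j$.

\medskip\noindent
{\bf Removing a gap.} At this stage all vertices of $V_i$ are settled, and $V_i$ meets no bridge. Delete a gap in $V_i$ from the plan to obtain a path $P_0$. Call a path on the same vertex set \emph{admissible} if it contains $F$ and arises from $P_0$ by deleting edges inside $V_i$ and adding drawn edges inside $V_i$. The ends of such a path lie in $V_i$ and have at most one edge in $F$. So they are ordinary, and each has at least $25$ drawn edges to $A_i$.

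Let $x\dots ww'\dots z$ be admissible, where $w\in A_i$, $w'\ne z$ and $wz$ is drawn. A \emph{rotation} replaces $ww'$ by $wz$, giving a path from $x$ to $w'$. Since $w\notin V(F)$ and $V_i$ meets no bridge, $ww'$ lies inside $V_i$ and is not in $F$. So the new path is admissible.

Fix an admissible path $P$ with an end $x$. Let $R$ be the set of other ends of the paths obtained from $P$ by zero or more rotations with $x$ fixed. We claim that $|R|>\sigma/3$. Let $T$ consist of $R$ and the vertices of $V_i$ that are adjacent on $P$ to a vertex of $R$. Then $|T|\le3|R|$.

Suppose that $z\in R$ has a drawn edge to some $w\in A_i\setminus T$. Every edge deleted by a rotation has an end in $R$, so no edge of $P$ at $w$ is ever deleted. Thus $w$ has the same neighbours on the path ending at $z$ as on $P$. Its successor on that path is either $z$ or becomes an end after one more rotation. In both cases the successor is in $R$, contradicting $w\notin T$. Hence $T$ spans at least $25|R|/2>4|T|$ drawn edges, and the claim follows from~\eqref{eq:sparse}.

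By~\eqref{eq:small}, the ratio $\sigma/t$ is large when $C$ is large. Applying the claim to $P_0$ and using {\bf P3}, we find an admissible path with a light end $z$. Apply the claim again with $z$ fixed. This gives more than $\sigma/3$ possible other ends $z'$, all ordinary. By {\bf P4}, one of the edges $zz'$ is available. Maker claims it, and the resulting cycle is his new plan. He has removed a gap and added only his own edges, as required.

\medskip\noindent
{\bf The outcome.} Every call lowers the total demand, so eventually all tile boxes are closed. The plan then has no bridges and no gaps, so Maker owns it.

In the Hamilton cycle game nothing was discarded, and Maker has won. In the connectivity game the discarded vertices are the leaders. They are pairwise nonadjacent, so each has a Maker edge to the plan. In the perfect matching game the discarded vertices are matched in pairs by Maker's edges. The plan is then an even cycle, and its alternate edges complete the matching. This proves Lemma~\ref{lem:maker}.\qed

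\section{The proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $r$ be given by~\eqref{eq:mu}. Both properties are increasing. So it suffices to show that whp both hold when $\xi>\ln(\omega\gamma)$, and whp both fail when $\xi<\ln(\omega\gamma)$. For $\Dcal_{b,h}$ this is Lemma~\ref{lem:degrees}.

For the game, take $m$ and $\Delta$ from Lemma~\ref{lem:tiling} and $C$ from Lemma~\ref{lem:maker}. Put $q:=\lceil\mu^{3/4}\rceil$ and $g:=C(bq+b^{1/4}m^{3/4})$. Then $g=O(q)$, and $g\le m$ for large $n$. Take the $q$-system of Lemma~\ref{lem:cluster}, so that $W(g)\to0$ in probability.

If $\xi>\ln(\omega\gamma)$, then by Lemma~\ref{lem:degrees} whp $\Psi_L(V^*)\le\Psi_L(V)<(1-2W(g))D_L$ for all $L$. Maker wins by Lemma~\ref{lem:maker}.

Now let $\xi<\ln(\omega\gamma)$. A vertex $v$ contributes at most $hb\lambda^{L+hb+h}\theta^{\deg v}$ to $\Psi_L$. Hence $\Psi_L(V\setminus V^*)=O(W(g)D_L)$ uniformly in $L$. By Lemma~\ref{lem:degrees}, whp $\Psi_L(V^*)\ge D_L$ for some $L$. Breaker wins by Corollary~\ref{cor:breaker}.
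\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Passing to subsequences, we may assume that $b$ is constant or tends to infinity. Theorem~\ref{thm:fixed} covers the first case, so let $b\to\infty$. Put
\[
\Lambda_j:=\Big(1-\frac jd\Big)\ln n+\frac jd\ln b,\qquad\mu^*:=b\max_{0\le j\le d}2^j\Lambda_j=\Theta(b\ln n).
\]
Since $2\Lambda_{j+1}\ge\Lambda_j$ for $j\le d-2$, the maximum is attained at $j=d-1$ or $j=d$. So $\mu^*$ is the expression in the theorem. Fix $0<\eps<1$ and let $\mu=(1\pm\eps)\mu^*$. Then $r\to0$, and $nr^j$ is $\Omega(e^{\Lambda_j})$ and $O(e^{\Lambda_j}\ln n)$.

Suppose first that $\mu=(1+\eps)\mu^*$. By Lemma~\ref{lem:tiling}, whp the graph is $(m,\Delta)$-tiled with $m=\Theta(b\ln n)$. Use the empty system, with $q=0$ and $g:=Cb^{1/4}m^{3/4}=O(b(\ln n)^{3/4})$. Then $g\le m$ and $\lambda^g=n^{o(1)}$. Since $2^{-j}\mu/b\ge\Lambda_j+\eps2^{-d}\ln n$ for every $j$, Lemma~\ref{lem:geom}(i) gives
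\[
\Ee W(g)=\lambda^gn\int_{[0,1]^d}(1-|B_x|/b)^{n-1}\,dx\le n^{o(1)}\sum_{j=0}^dnr^je^{-2^{-j}\mu/b}=o(1).
\]
So whp $W(g)<1/2$, and Maker wins by Lemma~\ref{lem:maker}.

Now suppose that $\mu=(1-\eps)\mu^*$. Choose $j$ with $\mu^*=2^jb\Lambda_j$, so that $\Lambda_j=\Theta(\ln n)$. For a small constant $\eta>0$, consider the region where the first $j$ coordinates are at most $\eta r$. A vertex there has expected degree at most $(1-\eps/2)b\Lambda_j$. By Chernoff's bound and $b\to\infty$, whp the region contains $\Omega(e^{\Lambda_j})$ vertices, all of degree at most $L:=\lceil(1-\eps/3)b\Lambda_j\rceil$.

Partition these vertices into $\lceil2L/b\rceil=O(\ln n)$ parts, with as few edges inside the parts as possible. Then every vertex has at most $b/2$ neighbours in its own part, as otherwise we could move it. Let $S$ be a largest part.

Breaker begins as in the argument of Chv\'atal and Erd\H os~\cite{CE}. In each of the first $N:=\lfloor|S|/4\rfloor$ rounds, he selects two new vertices of $S$ that Maker has not touched, and claims all their free edges to $S$. This is possible because each round uses up at most four vertices of $S$. Each reply of Maker touches at most one selected vertex. So at least $N$ selected vertices remain untouched, and they are independent in the graph of free edges. By~\eqref{eq:D},
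\[
D_L\le be^{L/(b-1)}=be^{(1-\eps/3+o(1))\Lambda_j}\le bN .
\]
In the graph of free edges, with $h=1$, each untouched selected vertex contributes $b$ to $\Psi_L$. By the proof of Corollary~\ref{cor:breaker}, Breaker can claim all edges at one of these vertices. He therefore wins all three games.
\end{proof}

\section{Conclusion and further work}

For fixed $b\ge2$, each of the three games is won at the radius predicted by treating the stars at the vertices as disjoint boxes, up to an additive $o(1)$ in $nr^d$. At this precision the perfect matching game has the same threshold as the connectivity game, which is not so for $b=1$. We have not considered the $H$-game, non-uniform distributions, or the case $b=1$ in higher dimensions, all of which are also raised in~\cite{BDFMS}.

Theorem~\ref{thm:fixed} does not identify the scale on which the transition takes place.

\begin{question}
For fixed $b\ge2$, what is the width of the critical window, and what is the limiting distribution of the rescaled hitting radius?
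\end{question}

Lemma~\ref{lem:box} uses no geometry, whereas Lemma~\ref{lem:maker} needs large cliques.

\begin{question}
For fixed $b\ge2$, does $\Dcal_{b,h}$ also locate the thresholds of these games on $G(n,p)$, up to an additive $o(1)$ in $np$?
\end{question}

\end{document}
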